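# Canonical Behavioral Metrics via Compositional Functor Lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A behavioral metric for probabilistic systems is determined by a lifting of the distribution functor to pseudometric spaces, and there are many such liftings. We determine which of them are singled out by compositionality.

Call a lifting *compositional* if it extends the given distance and makes the independent product nonexpansive for the $\ell_p$ product metric. Call it *additive* if it attains this bound exactly. For $1\le p<\infty$ we prove that every compositional lifting lies above an additive one, that the additive liftings are precisely the minimal compositional ones, and we list them all. For $p=1$ they are the mixtures of a one-parameter family that runs from the Kantorovich metric, through multiplicative distances of the kind used in differential privacy, to the Hausdorff distance. For $p>1$ only the $p$-Wasserstein and Hausdorff distances remain. The hypotheses mention neither couplings nor test functions and include no continuity.

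It follows that the $p$-Wasserstein metric is the only additive lifting of the distribution monad, and the least compositional lifting that is robust to small changes of probability. For the maximum product, the Hausdorff metric is the only compositional lifting of the nonempty finite powerset functor. The classification carries over to behavioral distances of labelled Markov chains.

**Keywords:** behavioral metric, functor lifting, compositionality, Wasserstein metric, coalgebra

## 1 Introduction

Behavioral metrics replace the question of whether two states are equivalent by the question of how far apart they are [DGJP04, vBW05]. Baldan, Bonchi, Kerstan and König [BBKK14] showed that such a metric is obtained from a single ingredient: a lifting of the branching functor from sets to pseudometric spaces. They gave two constructions of liftings, one by price functions and one by couplings, and asked whether the resulting metrics are canonical. Their evidence was that the two constructions agree for distributions and for finite sets.

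This evidence leaves much room. Both constructions depend on a choice of evaluation function. They disagree for metrics as natural as the $p$-Wasserstein metric with $p>1$ [WSNKF25]. Moreover, with enough modalities, price functions produce every lifting that preserves isometries [GHNSW23]. A proof of canonicity should start from what a behavioral metric is needed for, and should range over all liftings.

We start from compositionality. If the components of a parallel system are replaced by nearby ones, the system should move by no more than the combined error. This requirement goes back to [DGJP04] and is among the future directions of [BBKK14]. It lets us answer the following questions.

- *Which liftings are compatible with parallel composition?* Every such lifting of the distribution functor lies above a minimal one. The minimal ones are exactly those for which the distances of independent components add up, and we give an explicit and irredundant list of them (Theorem 5.2).

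- *Are the Kantorovich and Wasserstein metrics canonical?* Yes. The Kantorovich metric is the only lifting of the distribution monad that is additive on independent products. The $2$-Wasserstein metric is the only one that obeys Pythagoras' law, and likewise for each finite $p$ (Theorem 5.3).

- *Is the Hausdorff metric canonical?* Yes. When product spaces carry the maximum metric, no other lifting of the nonempty finite powerset functor is compositional (Corollary 5.6).

- *Do these results reach the behavioral distance itself?* They do. Under mild assumptions, the distance on labelled Markov chains is compositional, or additive, exactly when the lifting is (Theorem 6.1).

The family that appears in the classification has a simple reading. A trader posts prices that differ by at most the cost of transport, and values a random price by its exponential certainty equivalent with risk parameter $a$. The largest gain $K_a$ available to this trader is the transport cost for $a=0$ and a directed Hausdorff distance for $a=\pm\infty$. We show that these numbers contain all the information an additive lifting can use. Two facts drive the proof. First, many independent copies of a transport problem can be coupled so that the average cost *surely* stays below $\max_a K_a+\varepsilon$. Second, after adding an idle component, one price function is almost optimal for all risk parameters at once.

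Sections 3 and 4 develop these tools, Section 5 contains the classification, and Section 6 applies it to systems. All proofs are in Appendix P.

## 2 Preliminaries, Notation & Compositional Liftings

Pseudometrics in this paper take values in $[0,\infty)$. A map is *nonexpansive* if it does not increase distances, and an *isometry* if it preserves them. The real line carries the Euclidean metric.

We write $\mathcal DX$ for the set of finitely supported probability distributions on $X$, $\delta_x$ for a point mass, $\mathcal Df(\mu)$ for the image of $\mu$ under $f$, and $\mu\otimes\mu'$ for the independent product. A *coupling* of $\mu$ and $\nu$ is a distribution on pairs with these marginals. The multiplication of the monad $\mathcal D$ is the map $\mathcal{DD}X\to\mathcal DX$ that flattens a mixture. For $\alpha\in\mathcal D\mathbb R$, the translate of $\alpha$ by $h$ is $\alpha+h$ and its reflection is $-\alpha$.

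**Definition 2.1 (Lifting & Comparison).** A *lifting* $L$ of $\mathcal D$ assigns to each pseudometric space $(X,d)$ a pseudometric $d^L$ on $\mathcal DX$, such that $\mathcal Df$ is nonexpansive whenever $f$ is. It is *unital* if $d^L(\delta_x,\delta_y)=d(x,y)$ always holds.

A *comparison* is a tuple $T=(X,d,\mu,\nu)$ with $\mu,\nu\in\mathcal DX$. We put $L(T)=d^L(\mu,\nu)$ and order liftings pointwise. On the real line we simply write $L(\alpha,\beta)$.

This is the notion of lifting of [BBKK14], for finite distances. We also use the product metrics considered there. For $1\le p\le\infty$, let $\|(s,t)\|_p$ be the $\ell_p$ norm, and let
$$T\otimes T'=\bigl(X\times X',\ \|(d,d')\|_p,\ \mu\otimes\mu',\ \nu\otimes\nu'\bigr).$$
The exponent $p$ will always be clear from the context.

**Definition 2.2 (Compositional & Additive Lifting).** A lifting $L$ is *$p$-compositional* if it is unital and
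$$L(T\otimes T')\le\|(L(T),L(T'))\|_p$$
for all comparisons $T,T'$. It is *$p$-additive* if, moreover, equality always holds.

**Example 2.3 (Wasserstein and Hausdorff Distances).** For $1\le q<\infty$, let $W_q(T)^q$ be the least expected value of $d^q$ under a coupling of $\mu$ and $\nu$. This defines a lifting [Vil09], and $W_1$ is the Kantorovich metric. Taking products of optimal couplings and applying Minkowski's inequality shows that $W_q$ is $p$-compositional for $p\le q$.

If $A$ and $B$ are the supports of $\mu$ and $\nu$, put
$$h_+(T)=\max_{y\in B}\min_{x\in A}d(x,y),\qquad h_-(T)=\max_{x\in A}\min_{y\in B}d(x,y).$$
The Hausdorff distance $\max(h_+,h_-)$ of the supports is $p$-compositional for every $p$.

**Example 2.4 (Labelled Markov Chains).** A *labelled Markov chain* is a coalgebra $\langle o,\tau\rangle\colon X\to M\times\mathcal DX$, where $X$ is finite and $(M,d_M)$ is a pseudometric space of observations. Fix $p<\infty$ and a discount $\lambda\in(0,1)$. A lifting $L$ determines the behavioral distance $bd_L$, the least pseudometric solving
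$$d(x,y)^p=d_M(o(x),o(y))^p+\lambda\, d^L(\tau(x),\tau(y))^p. \tag{1}$$
In the *parallel composition* of two chains, the state $x\|x'$ has observation $(o(x),o'(x'))$ in the $\ell_p$ product and successor distribution $\tau(x)\otimes\tau'(x')$. We return to this example in Section 6.

## 3 Lifting Distributions via Entropic Evaluation Functions

Let $\overline{\mathbb R}=[-\infty,\infty]$ carry its usual compact topology.

**Definition 3.1 (Entropic Evaluation).** For $\mu\in\mathcal DX$, a real function $f$ on its support, and a real $a\ne0$, let
$$\Lambda_a(f;\mu)=\frac1a\log\sum_x\mu(x)e^{af(x)}.$$
For $a=-\infty,0,\infty$, let $\Lambda_a(f;\mu)$ be the minimum, the expectation and the maximum of $f$, respectively. For $\alpha\in\mathcal D\mathbb R$ we write $\Lambda_a(\alpha)=\Lambda_a(\mathrm{id};\alpha)$.

We use the following elementary facts freely. The value $\Lambda_a(f;\mu)$ is nondecreasing in $a$ and in $f$, and jointly continuous in $(a,f)$. For constants $r\in\mathbb R$ and $s>0$,
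$$\Lambda_a(f+r)=\Lambda_a(f)+r,\qquad \Lambda_a(-f)=-\Lambda_{-a}(f),\qquad \Lambda_a(sf)=s\Lambda_{sa}(f).$$
On a product, the evaluation can be performed one coordinate at a time:
$$\Lambda_a(f;\mu\otimes\mu')=\Lambda_a\bigl(x\mapsto\Lambda_a(f(x,\cdot);\mu');\mu\bigr). \tag{2}$$

**Definition 3.2 (Cost Problem & Profile).** A *cost problem* $C=(\mu,\nu,c)$ consists of distributions with finite supports $A$ and $B$ and a function $c\colon A\times B\to\mathbb R$. A *price pair* consists of $f\colon A\to\mathbb R$ and $g\colon B\to\mathbb R$ with $g(y)-f(x)\le c(x,y)$ for all $x,y$. Its *gain* at $a$ is
$$\Delta_a(f,g)=\Lambda_a(g;\nu)-\Lambda_a(f;\mu).$$
Let $K_a(C)$ be the supremum of the gains of all price pairs. The function $K(C)\colon a\mapsto K_a(C)$ is the *profile* of $C$.

The product $C\otimes C'$ has the product distributions and the sum of the two costs. The transpose $C^{\mathrm{op}}$ exchanges the two sides. For $p<\infty$ we regard a comparison as a cost problem with cost $d^p$. The two meanings of $\otimes$ then agree.

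**Proposition 3.3.** *Let $C,C'$ be cost problems.*

1. *The supremum defining $K_a(C)$ is attained, and $K(C)$ is continuous on $\overline{\mathbb R}$.*
2. *$K_a(C^{\mathrm{op}})=K_{-a}(C)$.*
3. *$K_0(C)$ is the least expected cost of a coupling. Furthermore, $K_\infty(C)=\max_y\min_xc(x,y)$ and $K_{-\infty}(C)=\max_x\min_yc(x,y)$.*
4. *$K_a(C\otimes C')=K_a(C)+K_a(C')$.*
5. *$K_a$ is monotone in $c$ and commutes with adding constants to $c$. If $c(x,y)=v(y)-u(x)$, then $K_a(C)=\Lambda_a(v;\nu)-\Lambda_a(u;\mu)$.*

**Definition 3.4 (Mixed Lifting).** Let $1\le p<\infty$. A Borel probability measure $m$ on $\overline{\mathbb R}$ is *admissible* if it is invariant under $a\mapsto-a$ and, when $p>1$, concentrated on $\{-\infty,0,\infty\}$. For such $m$ we put
$$L_m(T)=\Bigl(\int K_a(T)\,dm(a)\Bigr)^{1/p}.$$

**Proposition 3.5.** *For admissible $m$, $L_m$ is a $p$-additive lifting that preserves isometries.*

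The point mass at $0$ gives $W_p$. For $p>1$ the mixed liftings are therefore
$$L^p=(1-\kappa)\,W_p^p+\kappa\,\frac{h_+^p+h_-^p}{2},\qquad 0\le\kappa\le1.$$
For $p=1$ there are many more.

**Example 3.6 (Two Coins).** Let $p=1$ and let $X$ consist of two points at distance $r$. Suppose $\mu$ and $\nu$ give the second point the probabilities $s$ and $t$, where $0<s<t<1$. Then $K_0=(t-s)r$, and for real $a\ne0$,
$$K_a=\frac1a\log\frac{1-t+te^{ar}}{1-s+se^{ar}}.$$
For $a>0$ this tends to $\frac1a\log\frac ts$ as $r\to\infty$. Thus $K_a$ responds to ratios of probabilities, whereas $K_0$ responds to their differences. In general, $\max(K_1,K_{-1})$ is the multiplicative Kantorovich metric introduced for differential privacy in [CGPX14].

## 4 Large Products & Uniform Prices

The two results of this section do not involve liftings. The first says that the profile controls the worst-case cost of coupling a large product.

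**Proposition 4.1 (Couplings of Large Products).** *Let $C=(\mu,\nu,c)$ be a cost problem and $r>\max_aK_a(C)$. For all sufficiently large $n$, the distributions $\mu^{\otimes n}$ and $\nu^{\otimes n}$ have a coupling concentrated on pairs with $\sum_{i=1}^nc(x_i,y_i)\le nr$.*

The coupling has no exceptional set, not even one of exponentially small probability. This is what allows us to avoid continuity assumptions on liftings.

In general, different values of $a$ have different optimal price pairs. They can be combined by adjoining a component that has the same distribution on both sides.

**Proposition 4.2 (Uniform Prices).** *Let $\varepsilon>0$.*

1. *For every cost problem $C=(\mu,\nu,c)$ there are a finite set $Z$, a distribution $\rho\in\mathcal DZ$, and functions $f,g$ such that $g(y,z)-f(x,z)\le c(x,y)$ for all $x,y,z$ and*
$$\Lambda_a(g;\nu\otimes\rho)-\Lambda_a(f;\mu\otimes\rho)\ge K_a(C)-\varepsilon\qquad\text{for all }a\in\overline{\mathbb R}.$$
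2. *Let $p<\infty$. For every continuous $\varphi\colon\overline{\mathbb R}\to\mathbb R$ there are a comparison $T$ and a constant $Q$ with $|K_a(T)-Q-\varphi(a)|\le\varepsilon$ for all $a\in\overline{\mathbb R}$.*

## 5 Classification of Compositional Liftings

Although Definition 2.2 mentions neither couplings nor prices, both give bounds on every compositional lifting.

**Lemma 5.1.** *Let $1\le p\le\infty$ and let $L$ be $p$-compositional.*

1. *If $\mu$ and $\nu$ have a coupling concentrated on pairs at distance at most $r$, then $d^L(\mu,\nu)\le r$.*
2. *For all $\alpha,\beta\in\mathcal D\mathbb R$ we have $L(\alpha,\beta)\ge\min_a\bigl(\Lambda_a(\beta)-\Lambda_a(\alpha)\bigr)$.*

Uniform prices extend the second bound from the line to all spaces, and a separation argument then produces a measure $m$. If $L$ is additive, we multiply a given comparison by another one with an almost complementary profile. The product has an almost constant profile, so its distance is determined by Proposition 4.1. This gives our main result.

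**Theorem 5.2 (Classification).** *Let $1\le p<\infty$.*

1. *Every $p$-compositional lifting $L$ satisfies $L\ge L_m$ for some admissible $m$.*
2. *If $m,m'$ are admissible and $L_m\le L_{m'}$, then $m=m'$.*
3. *For a lifting $L$ of $\mathcal D$ the following are equivalent:*
   - *(a) $L$ is $p$-additive;*
   - *(b) $L$ is minimal among the $p$-compositional liftings;*
   - *(c) $L=L_m$ for an admissible $m$, which is then unique.*

Either of two familiar requirements selects one member of this list. Let $\nu_{t,r}=(1-t)\delta_0+t\delta_r\in\mathcal D\mathbb R$. We call $L$ *robust* if
$$\sup_{r>0}\frac{L(\delta_0,\nu_{t,r})}{r}\to0\qquad\text{as }t\to0.$$
This says that an unlikely deviation costs only a small fraction of its size. We say that a unital lifting $L$ *lifts the monad* if multiplication is nonexpansive from $(d^L)^L$ to $d^L$, for every $d$.

**Theorem 5.3 (Canonicity of the Wasserstein Metrics).** *Let $1\le p<\infty$. Then $W_p$ is*

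1. *the least robust $p$-compositional lifting;*
2. *the only robust $p$-additive lifting;*
3. *the only $p$-additive lifting that lifts the monad.*

*For $p>1$, robustness can be weakened in 1 and 2 to the condition $L(\delta_0,\nu_{t,1})\to0$ as $t\to0$.*

Additivity cannot be omitted from 2 or 3. For $p<q<\infty$, the lifting $W_q$ is $p$-compositional, is robust, and lifts the monad.

**Example 5.4 (Kantorovich–Rubinstein Duality).** Take the $p$-th power mean as evaluation function. Its Wasserstein lifting in the sense of [BBKK14] is $W_p$. Its Kantorovich lifting is unital and, as shown there, lies below $W_p$. Since $W_p$ is minimal, this Kantorovich lifting is $p$-compositional if and only if the duality holds.

For the maximum product, which is the categorical product of pseudometric spaces, the situation is different: no compositional lifting is robust.

**Theorem 5.5 (Maximum Product).** *The Hausdorff distance of the supports is the least $\infty$-compositional lifting of $\mathcal D$.*

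Definitions 2.1 and 2.2 also apply to the functor $\mathcal P^+$ of nonempty finite subsets. Singletons take the place of point masses, and cartesian products take the place of independent products.

**Corollary 5.6 (Finite Powerset Functor).** *The Hausdorff metric is the only $\infty$-compositional lifting of $\mathcal P^+$. For $p<\infty$, every $p$-compositional lifting $L$ of $\mathcal P^+$ satisfies*
$$\Bigl(\frac{h_+^p+h_-^p}{2}\Bigr)^{1/p}\le L\le\max(h_+,h_-),$$
*and the left-hand side is the only $p$-additive one.*

## 6 Coalgebraic Behavioral Pseudometrics

We return to Example 2.4. In this section $L$ is unital, preserves isometries, and never assigns a distance larger than the diameter of the underlying space. Every $L_m$ has these properties.

The right-hand side of (1) then defines a monotone map on the complete lattice of pseudometrics $d$ with $d^p\le\operatorname{diam}(o[X])^p/(1-\lambda)$. Hence $bd_L$ exists and is the least pre-fixed point of this map.

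**Theorem 6.1.** *Consider the inequality*
$$bd_L(x\|x',\,y\|y')^p\le bd_L(x,y)^p+bd_L(x',y')^p. \tag{3}$$

1. *It holds for all pairs of labelled Markov chains if and only if $L$ is $p$-compositional. In that case there is an admissible $m$ with $bd_L\ge bd_{L_m}$ on all chains. If $L$ is also robust, then $bd_L\ge bd_{W_p}$.*
2. *It holds with equality for all pairs of chains if and only if $L=L_m$ for an admissible $m$.*

For $p=1$, the Kantorovich bisimilarity distance is thus the smallest distance of the form (1) that comes from a robust lifting and supports compositional reasoning. Any attempt to sharpen its bounds by changing the lifting must give up one of these two properties.

## 7 Related and Future Work

The framework of liftings is that of [BBKK14]. Later work relates its two constructions [HPR25, WSNKF25] and represents liftings by modalities [GHNSW23]. Nonexpansiveness of process operators has been established for given metrics, for instance in [DGJP04, GLT16]. Here the operator is fixed and the metric is the unknown.

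Universal properties of the Kantorovich and Wasserstein metrics are known from [vBHMW07, MPP16, FP19]. They present these metrics as free constructions or colimits, and so as the *largest* metrics satisfying certain inequalities. Theorem 5.3 gives a bound in the opposite direction, together with uniqueness.

The closest result in spirit is due to Mu, Pomatto, Strack and Tamuz [MPST24]. They show that the monotone additive statistics of one bounded real random variable are the mixtures of the $\Lambda_a$. See also their classification of additive divergences [MPST21]. We owe to this work the form of our representation, the idea of combining large-sample comparison with convex separation, and the use of a wide Gaussian as an auxiliary variable. Our setting has pairs of distributions on arbitrary spaces, with no order and with a price function to be optimized. Our proofs do not rely on their theorems.

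For a cost of the form $v(y)-u(x)$, Proposition 4.1 is the stochastic dominance theorem for large samples of Aubrun and Nechita [AN09]. Large deviations for general costs are studied by Yu [Yu23]. We give a direct proof of the form we need. The argument for Proposition 3.3(4) follows Maurey's tensorization argument [Mau91]. Tensor powers and large deviations were also used to characterize $\ell_p$ norms [AN11] and transport inequalities [Goz09].

Our results concern distributions and finite sets, with unbounded real distances. They do not cover arbitrary functors or sums truncated at $1$, and they do not list the compositional liftings that fail to be minimal. The natural next case is the functor of convex sets of distributions, which models probabilistic automata.

## P Proofs

The subsections carry the numbers and titles of the corresponding sections. Auxiliary statements have numbers beginning with P.

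### P.3 Lifting Distributions via Entropic Evaluation Functions

For a cost problem, let $R=2\max|c|$. Let $\Pi$ be the compact convex set of price pairs with values in $[-R,R]$.

**Lemma P.3.1.** *For every price pair $(f,g)$ there are $(f',g')\in\Pi$ and a constant $k$ with $f'\le f+k$ and $g'\ge g+k$.*

*Proof.* Replace $g$ by the larger function $y\mapsto\min_x(f(x)+c(x,y))$, whose oscillation is at most $R$. Add a constant to both functions so that $|g|\le R/2$. Finally replace $f$ by the smaller function $x\mapsto\max_y(g(y)-c(x,y))$, which is bounded by $R$. Each step yields a price pair. ∎

**Proof of Proposition 3.3.**

1. By Lemma P.3.1, $K_a(C)$ is the maximum of a jointly continuous function over the compact set $\Pi$.

2. The map $(f,g)\mapsto(-g,-f)$ is a bijection between the price pairs of $C$ and those of $C^{\mathrm{op}}$. It turns the gain at $-a$ into the gain at $a$.

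3. The case $a=0$ is linear programming duality. For $a=\infty$, every price pair satisfies $g(y)-\max f\le\min_xc(x,y)$, and equality holds for $f=0$ and $g(y)=\min_xc(x,y)$. The case $a=-\infty$ follows by part 2.

4. Adding price pairs for $C$ and $C'$ and using (2) gives "$\ge$". Conversely, let $(f,g)$ be a price pair for $C\otimes C'$, and put
$$\bar f(x)=\Lambda_a(f(x,\cdot);\mu'),\qquad \bar g(y)=\Lambda_a(g(y,\cdot);\nu')-K_a(C').$$
For fixed $x,y$, the functions $f(x,\cdot)$ and $g(y,\cdot)-c(x,y)$ form a price pair for $C'$. Therefore $\bar g(y)-\bar f(x)\le c(x,y)$. By (2),
$$\Delta_a(f,g)=\Delta_a(\bar f,\bar g)+K_a(C')\le K_a(C)+K_a(C').$$

5. The first two claims follow from the definition. If $c=v-u$, every price pair satisfies $g-v\le k\le f-u$ for some constant $k$. So its gain is at most that of the price pair $(u,v)$. ∎

**Proof of Proposition 3.5.** Price pairs pull back along nonexpansive maps without changing their gain. Hence $K_a$ does not increase under such maps. If the map is an isometry, the values of $g(y)=\min_x(f(x)+d(x,y)^p)$ and of $\max_y(g(y)-d(x,y)^p)$ depend only on the images of the points. So an optimal pair descends to the image, and $K_a$ is preserved. Unitality is immediate. Symmetry and additivity follow from parts 2 and 4 of Proposition 3.3.

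It remains to check the other pseudometric axioms. Let $p=1$. Given a price pair $(f,g)$, the function $F(w)=\min_x(f(x)+d(x,w))$ is nonexpansive on $X$. It satisfies $F\le f$ on the support of $\mu$ and $F\ge g$ on the support of $\nu$. Therefore
$$K_a(T)=\sup\{\Lambda_a(F;\nu)-\Lambda_a(F;\mu)\mid F\colon X\to\mathbb R\text{ nonexpansive}\}.$$
This is nonnegative, vanishes for $\mu=\nu$, and satisfies the triangle inequality. Integration preserves these properties.

For $p>1$, the $p$-th roots of $K_0,K_\infty,K_{-\infty}$ are $W_p,h_+,h_-$, which have the same three properties. The claim follows from Minkowski's inequality. ∎

### P.4 Large Products & Uniform Prices

We use two standard results.

*Strassen's theorem* [Str65]. Two distributions on finite sets have a coupling concentrated on a given relation if and only if every subset of the second set has at most the mass of its set of neighbors.

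*The method of types* [CT06, Section 11.1]. An *$n$-type* on $A$ is the empirical distribution of a word in $A^n$. There are at most $(n+1)^{|A|}$ of them. The law $\mu_n$ of the type of a word drawn from $\mu^{\otimes n}$ satisfies
$$(n+1)^{-|A|}e^{-n\,\mathrm{KL}(\sigma,\mu)}\le\mu_n(\sigma)\le e^{-n\,\mathrm{KL}(\sigma,\mu)}, \tag{4}$$
where $\mathrm{KL}(\sigma,\mu)=\sum_x\sigma(x)\log(\sigma(x)/\mu(x))$.

For $\sigma\in\mathcal DA$ and $\tau\in\mathcal DB$, let $V(\sigma,\tau)$ be the least expected cost of a coupling. By duality and Lemma P.3.1,
$$V(\sigma,\tau)=\max_{(f,g)\in\Pi}\bigl(\mathbb E_\tau g-\mathbb E_\sigma f\bigr).$$
In particular, $V$ is $R$-Lipschitz in each argument for the $\ell_1$ norm. Let $r_0=\max_aK_a(C)$.

**Lemma P.4.1.** *For every $\tau\in\mathcal DB$ there is $\sigma\in\mathcal DA$ with $\mathrm{KL}(\sigma,\mu)\le\mathrm{KL}(\tau,\nu)$ and $V(\sigma,\tau)\le r_0$. The same holds with the two sides exchanged.*

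*Proof.* Put $s=\mathrm{KL}(\tau,\nu)$. If $s=0$, take $\sigma=\mu$, since $V(\mu,\nu)=K_0(C)$.

Let $s>0$. The set $\{\sigma\mid\mathrm{KL}(\sigma,\mu)\le s\}$ is compact and convex. By the minimax theorem it suffices to find, for each $(f,g)\in\Pi$, some $\sigma$ in this set with $\mathbb E_\sigma f\ge\mathbb E_\tau g-r_0$.

Let $\sigma_a$ be proportional to $\mu e^{af}$ for $0\le a<\infty$. Let $\sigma_\infty$ be its limit, which is $\mu$ conditioned on the maximizers of $f$. If $\mathrm{KL}(\sigma_\infty,\mu)\le s$, then $\sigma_\infty$ will do, because
$$\mathbb E_{\sigma_\infty}f=\max f\ge\max g-r_0.$$
Otherwise, by continuity, $\mathrm{KL}(\sigma_a,\mu)=s$ for some $0<a<\infty$. Then
$$\mathbb E_{\sigma_a}f=\Lambda_a(f;\mu)+\frac sa\ge\Lambda_a(g;\nu)+\frac sa-r_0\ge\mathbb E_\tau g-r_0.$$
The last step is Jensen's inequality in the form $a\,\mathbb E_\tau g-\mathrm{KL}(\tau,\nu)\le\log\mathbb E_\nu e^{ag}$.

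The symmetric statement follows by applying this to $C^{\mathrm{op}}$, whose profile has the same maximum. ∎

**Proof of Proposition 4.1.** Call $\sigma$ and $\tau$ *neighbors* if $V(\sigma,\tau)\le r$. Since $V(\mu,\nu)\le r_0<r$, there is $\kappa>0$ such that $\sigma$ and $\tau$ are neighbors whenever $\mathrm{KL}(\sigma,\mu)<\kappa$ and $\mathrm{KL}(\tau,\nu)<\kappa$. Call a type *central* if its divergence from $\mu$, respectively $\nu$, is below $\kappa$. Choose $\eta\in(0,1)$ with $2R\eta<r-r_0$.

Let $\tau$ be a noncentral $n$-type on $B$, and take $\sigma$ from Lemma P.4.1. By convexity of $\mathrm{KL}$, the distribution $\sigma'=(1-\eta)\sigma+\eta\mu$ satisfies
$$\mathrm{KL}(\sigma',\mu)\le\mathrm{KL}(\tau,\nu)-\eta\kappa,\qquad V(\sigma',\tau)\le r_0+2R\eta<r.$$
Round $\sigma'$ to an $n$-type $\sigma''$ within $\ell_1$ distance $|A|/n$. The function $\mathrm{KL}(\cdot,\mu)$ is uniformly continuous on $\mathcal DA$. So for large $n$, uniformly in $\tau$, the type $\sigma''$ is a neighbor of $\tau$ and
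$$\mathrm{KL}(\sigma'',\mu)\le\mathrm{KL}(\tau,\nu)-\eta\kappa/2.$$
By (4), for large $n$ this gives $\mu_n(\sigma'')\ge(n+1)^{|B|}\nu_n(\tau)$.

For a set $S$ of types, let $S'$ be the set of its neighbors among the types on the other side. If $S$ consists of noncentral types on $B$, we apply the preceding estimate to the most likely element of $S$ and obtain
$$\nu_n(S)\le\mu_n(S'). \tag{5}$$
Symmetrically, $\mu_n(U)\le\nu_n(U')$ for every set $U$ of noncentral types on $A$.

Now suppose that $S$ contains a central type. Then the complement $U$ of $S'$ contains no central type, and $U'$ is disjoint from $S$. Hence
$$1-\mu_n(S')=\mu_n(U)\le\nu_n(U')\le1-\nu_n(S).$$
So (5) holds for all $S$. By Strassen's theorem, $\mu_n$ and $\nu_n$ have a coupling concentrated on neighbors.

Draw $(\sigma,\tau)$ from this coupling. Transportation polytopes with integer marginals have integer vertices, so some optimal coupling of $\sigma$ and $\tau$ is an $n$-type on $A\times B$. List its $n$ pairs in uniformly random order. The two resulting words are uniformly distributed among the words of types $\sigma$ and $\tau$, respectively. Their overall laws are therefore $\mu^{\otimes n}$ and $\nu^{\otimes n}$, and their total cost is $nV(\sigma,\tau)\le nr$. ∎

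**Lemma P.4.2 (Patching).** *Let $\mu,\nu$ have finite supports $A,B$, let $\varphi\colon\overline{\mathbb R}\to\mathbb R$ be continuous, and let $R\ge0$. Suppose that for each $b\in\mathbb R$ we have functions $f_b\colon A\to[-R,R]$ and $g_b\colon B\to[-R,R]$ with*
$$\Lambda_b(g_b;\nu)-\Lambda_b(f_b;\mu)=\varphi(b).$$
*For each $\varepsilon>0$ there are a finite set $Z\subseteq\mathbb R$, a distribution $\rho\in\mathcal DZ$ and a number $M>0$ such that $f(x,b)=f_b(x)+Mb$ and $g(y,b)=g_b(y)+Mb$ satisfy*
$$|\Lambda_a(g;\nu\otimes\rho)-\Lambda_a(f;\mu\otimes\rho)-\varphi(a)|\le\varepsilon\qquad\text{for all }a\in\overline{\mathbb R}.$$

*Proof.* Let $Z=\zeta\mathbb Z\cap[-N,N]$, where $N$ is a positive multiple of $\zeta$. Call $b\in Z$ *near* $a\in\mathbb R$ if $|a-b|<\zeta$, or $b=N\le a$, or $b=-N\ge a$. Put
$$u_a(b)=\Lambda_a(g_b;\nu)-\Lambda_a(f_b;\mu)-\varphi(a).$$
Then $|u_a(b)|\le4R$ and $u_b(b)=0$. By uniform continuity on $\overline{\mathbb R}\times[-R,R]^A\times[-R,R]^B$, we can choose $N$ large and $\zeta$ small so that $|u_a(b)|\le\varepsilon/2$ whenever $b$ is near $a$.

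Let $b^*$ be a point of $Z$ closest to $a$, and let $b$ not be near $a$. The difference $(b-a)^2-(b^*-a)^2$ is at least $3\zeta^2/4$ if $|a|\le N$, and at least $\zeta^2+2\zeta(|a|-N)$ otherwise. So it is at least $2\gamma(1+|a|)$ for some $\gamma>0$ that depends only on $Z$.

Let $\rho(b)$ be proportional to $e^{-Mb^2/2}$. Fix a real $a\ne0$ and put $s=1+|a|$. Dividing the two exponential sums gives
$$\Lambda_a(g;\nu\otimes\rho)-\Lambda_a(f;\mu\otimes\rho)-\varphi(a)=\Lambda_a(u_a;w),$$
where $w\in\mathcal DZ$ is given by
$$w(b)\propto\exp\bigl(-M(b-a)^2/2+a\Lambda_a(f_b;\mu)\bigr).$$
Comparing $w(b)$ with $w(b^*)\le1$ shows that the points not near $a$ have total mass at most $|Z|e^{s(2R-M\gamma)}$.

Choose $M$ such that $M\gamma>6R$ and $|Z|e^{6R-M\gamma}\le\varepsilon/2$. Since $s\ge1$,
$$\Lambda_a(u_a;w)\le\Lambda_s(u_a;w)\le\frac1s\log\bigl(e^{s\varepsilon/2}+|Z|e^{s(6R-M\gamma)}\bigr)\le\frac\varepsilon2+|Z|e^{6R-M\gamma}\le\varepsilon.$$
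The same estimate for $-u_a$ gives $\Lambda_a(u_a;w)\ge-\Lambda_s(-u_a;w)\ge-\varepsilon$. The choice of $M$ did not depend on $a$, and the cases $a=0,\pm\infty$ follow by continuity. ∎

**Proof of Proposition 4.2.** For part 1, apply Lemma P.4.2 to $\varphi=K(C)$, with $(f_b,g_b)\in\Pi$ optimal at $b$. The term $Mb$ cancels in $g(y,b)-f(x,b)$.

For part 2, apply the lemma to one-point sets, with $f_b=0$ and $g_b=\varphi(b)$. This gives $f,g\colon Z\to\mathbb R$ such that $\Lambda_a(g;\rho)-\Lambda_a(f;\rho)$ is within $\varepsilon$ of $\varphi(a)$ for all $a$. On $Z\times\{0,1\}$, let $(z,0)$ and $(z',1)$ have distance
$$(Q+g(z')-f(z))^{1/p},$$
and let all other pairs of distinct points have distance $Q^{1/p}$. For large $Q$ any two nonzero distances differ by a factor of at most $2$, so this is a metric. By Proposition 3.3(5), the comparison of $\rho\otimes\delta_0$ with $\rho\otimes\delta_1$ has profile $Q+\Lambda_a(g;\rho)-\Lambda_a(f;\rho)$. ∎

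### P.5 Classification of Compositional Liftings

A comparison of the form $S=(Z,e,\rho,\rho)$ has $L(S)=0$. So every compositional lifting satisfies
$$L(T\otimes S)\le L(T). \tag{6}$$

**Proof of Lemma 5.1.** *Part 1.* Let $\pi$ be the coupling and $Z$ its support. Let distinct points of $Z$ have a distance that is at least the diameter of $\operatorname{supp}\mu\cup\operatorname{supp}\nu$. Let $I=\{0,1\}$, with the two points at distance $r$. The map $I\times Z\to X$ given by
$$(0,(x,y))\mapsto x,\qquad(1,(x,y))\mapsto y$$
is nonexpansive. It sends $\delta_0\otimes\pi$ to $\mu$ and $\delta_1\otimes\pi$ to $\nu$. By (6) and unitality, $d^L(\mu,\nu)\le r$.

*Part 2.* We first prove the following claim:

$(\ast)$ If $\alpha,\beta\in\mathcal D\mathbb R$ have a coupling concentrated on pairs $(s,t)$ with $t-s\ge r$, then $L(\alpha,\beta)\ge r$.

Translations are isometric bijections, so they preserve $L$. For $h>0$ and every positive integer $k$, the triangle inequality gives
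$$kh=L(\delta_0,\delta_{kh})\le2L(\delta_0,\alpha)+k\,L(\alpha,\alpha+h).$$
Hence $L(\alpha,\alpha+h)\ge h$. Choose $h$ larger than all differences $t-s$. The given coupling then induces a coupling of $\beta$ and $\alpha+h$ whose displacements $s+h-t$ lie in $[0,h-r]$. By part 1,
$$h\le L(\alpha,\beta)+L(\beta,\alpha+h)\le L(\alpha,\beta)+h-r.$$
This proves $(\ast)$.

Now let $r<\min_a(\Lambda_a(\beta)-\Lambda_a(\alpha))$. By Proposition 3.3(5), the cost problem $(\alpha,\beta,c)$ with $c(s,t)=s-t$ has profile $\Lambda_{-a}(\alpha)-\Lambda_{-a}(\beta)$, whose maximum is below $-r$. Proposition 4.1 gives a coupling of $\alpha^{\otimes n}$ and $\beta^{\otimes n}$ on which $\sum_i(t_i-s_i)\ge nr$.

The map $x\mapsto n^{1/p-1}\sum_ix_i$ is nonexpansive for the $\ell_p$ metric on $\mathbb R^n$, where $1/\infty=0$. Applying $(\ast)$ to the two image distributions and using compositionality, we obtain
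$$n^{1/p}r\le L\bigl((\mathbb R,d_{\mathbb R},\alpha,\beta)^{\otimes n}\bigr)\le n^{1/p}L(\alpha,\beta).$$
So $L(\alpha,\beta)\ge r$, which proves part 2. ∎

**Lemma P.5.1 (From the Line to All Spaces).** *Let $p<\infty$ and let $L$ be $p$-compositional. Let $\Theta(\varphi)$ denote either $\min_a\varphi(a)$, or $\int\varphi\,dm$ for a fixed probability measure $m$ on $\{-\infty,0,\infty\}$. Suppose that*
$$L(\alpha,\beta)\ge\Theta\bigl(a\mapsto\Lambda_a(\beta)-\Lambda_a(\alpha)\bigr)\qquad\text{for all }\alpha,\beta\in\mathcal D\mathbb R.$$
*Then $L(T)^p\ge\Theta(K(T))$ for every comparison $T$.*

*Proof.* Fix $\varepsilon>0$ and take $Z,\rho,f,g$ from Proposition 4.2(1). Put the distinct points of $Z$ so far apart that $(f,g)$ is a price pair for $T'=T\otimes(Z,e,\rho,\rho)$. Write $T'=(X',d',\mu',\nu')$. By (6), $L(T')\le L(T)$.

For $h>0$ put $H=ph^{p-1}$. For each fixed $u\ge0$ we have $H((h^p+u)^{1/p}-h)\to u$ as $h\to\infty$. Therefore, for large $h$,
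$$(h^p+d'(x,y)^p)^{1/p}\ge h+\frac{d'(x,y)^p-\varepsilon}{H} \tag{7}$$
for all $x\in\operatorname{supp}\mu'$ and $y\in\operatorname{supp}\nu'$.

Let $T''$ be the product of $T'$ with the comparison of two point masses $\delta_0,\delta_1$ at distance $h$, and let $d''$ be its pseudometric. Define
$$F(w)=\min_{x\in\operatorname{supp}\mu'}\Bigl(\frac{f(x)}H+d''((x,0),w)\Bigr).$$
This function is nonexpansive. On the respective supports it satisfies $F(x,0)\le f(x)/H$ and, by (7), $F(y,1)\ge h+(g(y)-\varepsilon)/H$. Hence the images $\alpha,\beta$ under $F$ of the two distributions of $T''$ satisfy
$$\Lambda_a(\beta)-\Lambda_a(\alpha)\ge h+\frac{\Delta_{a/H}(f,g)-\varepsilon}{H}\ge h+\frac{K_{a/H}(T)-2\varepsilon}{H}.$$

The functional $\Theta$ is monotone, commutes with increasing affine maps of the values, and is unchanged by the substitution $a\mapsto a/H$. Thus
$$(L(T)^p+h^p)^{1/p}\ge L(T'')\ge L(\alpha,\beta)\ge h+\frac{\Theta(K(T))-2\varepsilon}{H}.$$
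For large $h$ the right-hand side is positive. Raise both sides to the power $p$ and use the tangent inequality $|h+v|^p\ge h^p+Hv$. This gives $L(T)^p\ge\Theta(K(T))-2\varepsilon$. ∎

**Proof of Theorem 5.2.** *Part 1.* By Lemmas 5.1(2) and P.5.1,
$$L(T)^p\ge\min_aK_a(T)\qquad\text{for all }T. \tag{8}$$
We claim that there is a probability measure $m$ on $\overline{\mathbb R}$ with
$$L(T)^p\ge\int K_a(T)\,dm(a)\qquad\text{for all }T. \tag{9}$$
The probability measures form a weakly compact set, and each $T$ imposes a closed condition on $m$. So it suffices to satisfy (9) for finitely many comparisons $T_1,\dots,T_k$.

Suppose this is impossible. As $m$ varies, the vectors
$$\Bigl(\int K(T_i)\,dm-L(T_i)^p\Bigr)_{i\le k}$$
form a compact convex subset of $\mathbb R^k$ that misses the nonpositive orthant. By strict separation, some nonnegative linear combination of the coordinates is positive on this set. By compactness we may perturb and rescale its coefficients to positive integers $n_i$. Let $T=\bigotimes_iT_i^{\otimes n_i}$. Taking point masses for $m$, and using Proposition 3.3(4) and compositionality, we get
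$$\min_aK_a(T)>\sum_in_iL(T_i)^p\ge L(T)^p.$$
This contradicts (8) and proves the claim.

Since $L$ is symmetric, Proposition 3.3(2) shows that the reflection of $m$ also satisfies (9). After averaging the two, we may assume that $m$ is symmetric. This settles the case $p=1$.

Let $p>1$, let $\alpha,\beta\in\mathcal D\mathbb R$, and put $H=ph^{p-1}$ for $h>0$. By Lemma 5.1(1), $L(\alpha,\beta+h)\le L(\alpha,\beta)+h$. The cost of comparing $\alpha$ with $\beta+h$ satisfies $|h+t-s|^p\ge h^p+H(t-s)$. Hence (9) and Proposition 3.3(5) give
$$\frac{(L(\alpha,\beta)+h)^p-h^p}{H}\ge\int\bigl(\Lambda_{aH}(\beta)-\Lambda_{aH}(\alpha)\bigr)\,dm(a).$$
Let $h\to\infty$, so that $H\to\infty$. By dominated convergence,
$$L(\alpha,\beta)\ge\int\bigl(\Lambda_a(\beta)-\Lambda_a(\alpha)\bigr)\,dm'(a),$$
where $m'$ is obtained from $m$ by moving the mass on $(0,\infty]$ to $\infty$ and the mass on $[-\infty,0)$ to $-\infty$. The measure $m'$ is admissible, and Lemma P.5.1 yields $L\ge L_{m'}$.

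*Part 2.* If $L_m\le L_{m'}$, then Proposition 4.2(2) gives $\int\varphi\,dm\le\int\varphi\,dm'$ for every continuous $\varphi$. Applying this also to $-\varphi$ gives $m=m'$.

*Part 3.* Proposition 3.5 shows that (c) implies (a).

If $L$ is minimal, part 1 gives $L=L_m$. Conversely, if $L'\le L_m$ is compositional, then $L_{m'}\le L'\le L_m$ for some admissible $m'$. By part 2, $m'=m$, and so $L'=L_m$. Thus (b) and (c) are equivalent.

Finally, let $L$ be additive, and choose $m$ with $L\ge L_m$. For any $T$ and any $r>\max_aK_a(T)$, Proposition 4.1 and Lemma 5.1(1) give $nL(T)^p=L(T^{\otimes n})^p\le nr$ for large $n$. Hence
$$L(T)^p\le\max_aK_a(T)\qquad\text{for all }T. \tag{10}$$
Fix $T$ and $\varepsilon>0$. By Proposition 4.2(2), there are $T'$ and $Q$ with
$$|K_a(T)+K_a(T')-Q|\le\varepsilon\qquad\text{for all }a.$$
Additivity and (10), applied to $T\otimes T'$, give $L(T)^p+L(T')^p\le Q+\varepsilon$. On the other hand,
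$$L(T')^p\ge L_m(T')^p\ge Q-\varepsilon-L_m(T)^p.$$
Subtracting gives $L(T)^p\le L_m(T)^p+2\varepsilon$. So $L=L_m$, and (a) implies (c). ∎

**Proof of Theorem 5.3.** The lifting $W_p$ is additive by Proposition 3.5. It is robust because $W_p(\delta_0,\nu_{t,r})=t^{1/p}r$. To see that it lifts the monad, take an optimal coupling of two elements of $\mathcal{DD}X$ and replace each pair in its support by an optimal coupling of that pair. This gives a coupling of the flattened distributions with the same expected cost.

Now let $L\ge L_m$ with $m$ admissible. By Proposition 3.3(5), the comparison of $\delta_0$ with $\nu_{t,r}$ has profile $\Lambda_a(\nu_{t,r^p})$, which lies in $[0,r^p]$. For $a>0$ and $0<t<1$ we have $\Lambda_a(\nu_{t,r^p})/r^p\to1$ as $r\to\infty$. By Fatou's lemma,
$$\sup_{r>0}\frac{L(\delta_0,\nu_{t,r})^p}{r^p}\ge m((0,\infty])\qquad\text{for }0<t<1. \tag{11}$$
If $L$ is robust, the right-hand side must vanish. By symmetry $m=\delta_0$, that is, $L_m=W_p$. With Theorem 5.2 this proves parts 1 and 2. For $p>1$ the estimate $L(\delta_0,\nu_{t,1})^p\ge m(\{\infty\})$ suffices.

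For part 3, suppose that $L=L_m$ lifts the monad. Fix $r>0$ and put $\ell_k=L(\delta_0,\nu_{2^{-k},r})^p$, so that $\ell_0=r^p$. Flattening sends $\delta_{\delta_0}$ to $\delta_0$, and it sends
$$\Psi=\tfrac12\delta_{\delta_0}+\tfrac12\delta_{\nu_{2^{-k},r}}$$
to $\nu_{2^{-k-1},r}$. In the space $\mathcal D\mathbb R$ with the lifted distance, the comparison of $\delta_{\delta_0}$ with $\Psi$ has profile $\Lambda_a(\nu_{1/2,\ell_k})$.

The distribution $\nu_{1/2,\ell_k}$ is symmetric about $\ell_k/2$, so $\Lambda_a(\nu_{1/2,\ell_k})+\Lambda_{-a}(\nu_{1/2,\ell_k})=\ell_k$. As $m$ is symmetric, the integral of this profile is $\ell_k/2$. Nonexpansiveness of flattening gives $\ell_{k+1}\le\ell_k/2$, and hence $\ell_k\le2^{-k}r^p$. By (11), $m((0,\infty])\le2^{-k}$ for all $k\ge1$. So again $m=\delta_0$. ∎

**Proof of Theorem 5.5.** On maximum products, $h_+$ and $h_-$ are the maxima of their values on the factors. So the Hausdorff distance of the supports is $\infty$-compositional.

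Let $L$ be $\infty$-compositional and let $T=(X,d,\mu,\nu)$. By symmetry it suffices to show $L(T)\ge h_+(T)$. The map
$$(x_1,\dots,x_n)\mapsto\max_i d(\operatorname{supp}\mu,x_i)$$
is nonexpansive on $X^n$. It sends $\mu^{\otimes n}$ to $\delta_0$, and $\nu^{\otimes n}$ to a distribution $\beta_n$ whose mean $\Lambda_0(\beta_n)$ tends to $h_+(T)$. Thus $L(\delta_0,\beta_n)\le L(T)$. By reflection and symmetry, also $L(-\beta_n,\delta_0)\le L(T)$.

Let $T'$ be the product of these two comparisons on the line, so that $L(T')\le L(T)$. Regard $T'$ as a cost problem $C$ whose cost is the distance itself. The two coordinate projections give price pairs with gains $\Lambda_a(\beta_n)$ and $\Lambda_{-a}(\beta_n)$. Hence $K_a(C)\ge\Lambda_0(\beta_n)$ for all $a$.

Take $Z,\rho,f,g$ from Proposition 4.2(1) for $C$ and $\varepsilon$. Put the points of $Z$ so far apart that $(f,g)$ is a price pair for the distance $d''$ of $T'\otimes(Z,e,\rho,\rho)$. The nonexpansive function $F(w)=\min_x(f(x)+d''(x,w))$ satisfies $F\le f$ and $F\ge g$ on the respective supports. So the two image distributions $\alpha,\beta$ satisfy
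$$\Lambda_a(\beta)-\Lambda_a(\alpha)\ge\Lambda_0(\beta_n)-\varepsilon\qquad\text{for all }a.$$
By (6) and Lemma 5.1(2), $L(T)\ge L(\alpha,\beta)\ge\Lambda_0(\beta_n)-\varepsilon$. Now let $\varepsilon\to0$ and $n\to\infty$. ∎

**Proof of Corollary 5.6.** Let $L$ be a $p$-compositional lifting of $\mathcal P^+$, and put
$$\hat L(X,d,\mu,\nu)=L(X,d,\operatorname{supp}\mu,\operatorname{supp}\nu).$$
Supports commute with images and products. So $\hat L$ is a $p$-compositional lifting of $\mathcal D$, and it is additive if $L$ is.

For nonempty finite sets $A,B$, consider the pairs in $A\times B$ whose distance is at most the Hausdorff distance of $A$ and $B$. The uniform distribution on these pairs has marginals with supports $A$ and $B$. Hence $L\le\max(h_+,h_-)$ by Lemma 5.1(1). For $p=\infty$, Theorem 5.5 gives the reverse inequality.

For $p<\infty$, Theorem 5.2 gives $\hat L\ge L_m$, with equality in the additive case. The distributions $\nu_{1/3,1}$ and $\nu_{2/3,1}$ have the same support, so $\hat L$ assigns them distance $0$. Their profile is nonnegative, and the price pair $f=g=\mathrm{id}$ shows that it is strictly positive at every real $a$. Therefore $m(\mathbb R)=0$, and so $m=\frac12(\delta_{-\infty}+\delta_\infty)$. The lifting $L_m$ is then the stated lower bound, which is additive by Proposition 3.5. ∎

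### P.6 Coalgebraic Behavioral Pseudometrics

**Proof of Theorem 6.1.** Suppose that $L$ is compositional. Then the $\ell_p$ product of the behavioral distances of two chains is a pre-fixed point of (1) for their parallel composition. This gives (3). If $L\ge L_m$, then $bd_L$ is a pre-fixed point of the equation for $L_m$, and so $bd_L\ge bd_{L_m}$. The required measure $m$ is supplied by Theorems 5.2 and 5.3.

If $L=L_m$, the product of the two behavioral distances is a solution of (1). By Proposition 3.3(5), the right-hand side of (1) is a $\lambda$-contraction as a function of $d^p$ in the supremum norm. So the solution is unique, and equality holds in (3).

For the converse directions, let $T=(X,d,\mu,\nu)$ and $T'$ be comparisons. As $L$ preserves isometries, we may assume that their spaces are finite. Build a chain with states $X\uplus\{s,t\}$ and observation space $(X,(1-\lambda)^{1/p}d)$. Each $x\in X$ has observation $x$ and successor distribution $\delta_x$. The states $s$ and $t$ have a common observation, and their successor distributions are $\mu$ and $\nu$.

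By unitality, on $X$ equation (1) reads $bd_L^p=(1-\lambda)d^p+\lambda\,bd_L^p$. So $bd_L=d$ there. Preservation of isometries now gives
$$bd_L(s,t)^p=\lambda L(T)^p.$$
Build the corresponding chain for $T'$, with distinguished states $s'$ and $t'$. The same calculation in the parallel composition gives
$$bd_L(s\|s',\,t\|t')^p=\lambda L(T\otimes T')^p.$$
Hence (3) implies that $L$ is compositional, and equality in (3) implies that $L$ is additive. In the latter case $L=L_m$ by Theorem 5.2. ∎
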